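\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.}\ }

\title[A short proof of planar diffeomorphic approximation]
{A short proof of diffeomorphic approximation of planar Sobolev
homeomorphisms in rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

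\begin{document}

\begin{abstract}
Campbell, Greco, Schiattarella and Soudsk\'y proved that a planar
homeomorphism of class $W^1X$ can be approximated by diffeomorphisms when the
rearrangement invariant space $X$ has the Lebesgue point property. We give a
short, self-contained proof, in which a piecewise affine approximation is made
injective without essentially lengthening any edge of its triangulation. The
proof works on every domain and needs only local absolute continuity of the
norm.
\end{abstract}

\maketitle

\section{Introduction and main results}

Deformations in nonlinear elasticity are injective, and mollification does not
preserve injectivity. This leads to the Ball--Evans question \cite{Ball}: is
every Sobolev homeomorphism a strong limit of diffeomorphisms?

In the plane, Iwaniec, Kovalev and Onninen \cite{IKO,IKO2} answered it for
$W^{1,p}$, $1<p<\infty$, by $p$-harmonic replacement. Hencl and Pratelli
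\cite{HP} settled the case $p=1$, and Campbell \cite{C} carried their method
over to Orlicz--Sobolev spaces. Campbell, Greco, Schiattarella and Soudsk\'y
\cite{CGSS} then treated the spaces
\[
W^1X(\Omega,\er^2)=\{f\in W^{1,1}_{\rm loc}(\Omega,\er^2):\ |f|,|Df|\in X(\Omega)\},
\]
where $X$ is a rearrangement invariant (r.i.) Banach function space. A solution
for $W^{1,p}$ in dimension three has recently been announced in \cite{OAI}.

The proofs in \cite{HP,C,CGSS} rest on two difficult theorems about extending
an injective map from the boundary of a square. One gives a general bound for
the derivative of the extension (see also \cite{K}). The other gives an almost
sharp estimate when the boundary values are close to a linear map of rank one.
The purpose of this paper is to prove the theorem of \cite{CGSS} without either
of them. Two conditions on $X$ enter the statement.

\begin{definition}
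The space $X=X(\Omega)$ has the \emph{Lebesgue point property} if every
$u\in X$ satisfies
\begin{equation}\label{LPP}
\lim_{r\to0+}\frac{\|(u-u(x))\chi_{B(x,r)}\|_X}{|B(x,r)|}=0
\qquad\text{for a.e. }x\in\Omega .
\end{equation}
It has \emph{locally absolutely continuous norm} if $\|u\chi_{E_n}\|_X\to0$
whenever $u\in X$, $E_1\supset E_2\supset\cdots$ and $|E_n|\to0$.
\end{definition}

Formula \eqref{LPP} is the one in \cite{CGSS}. In \cite{CCPS} the norm is
instead computed with respect to the normalised measure on the disc. We use
only that the numerator in \eqref{LPP} tends to zero, which is true under
either convention.

\begin{thm}\label{main}
Let $\Omega\subseteq\er^2$ be a domain. Suppose that the r.i.\ Banach function
space $X(\Omega)$ has the Lebesgue point property or, more generally, has
locally absolutely continuous norm. Then for every homeomorphism
$f\in W^1X(\Omega,\er^2)$ and every $\eps>0$ there is a
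$C^\infty$-diffeomorphism $\tilde f$ of $\Omega$ onto $f(\Omega)$ with
\[
\|Df-D\tilde f\|_{X(\Omega)}<\eps
\qquad\text{and}\qquad
\|f-\tilde f\|_{L^\infty(\Omega)}<\eps .
\]
\end{thm}

\begin{remark}
The main result of \cite{CGSS}, Theorem~1.2 there, is the case in which
$\Omega$ is finitely connected and $X$ has the Lebesgue point property. The
weaker hypothesis admits, for example, all Lorentz spaces $L^{p,q}$ with
$1<p<\infty$ and $1\le q<\infty$, whereas \cite{CGSS} covers $q\le p$.
\end{remark}

\begin{remark}
The proof also gives approximation by locally finite piecewise affine
homeomorphisms. We do not discuss the supplementary remark in \cite{CGSS} on
finite triangulations for piecewise linear boundary values.
\end{remark}

\subsection{A brief outline of the proof}

Let $v$ be a piecewise affine map of a triangulated polygon which takes the
boundary homeomorphically onto the boundary of a triangle. Choose numbers
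$\ell_{ab}>|v(a)-v(b)|$ for the edges $[a,b]$. Among the maps $g$ with the same
boundary values and the same bounds on edge lengths, maximise
\[
\prod_{[a,b]}\big(\ell_{ab}^2-|g(a)-g(b)|^2\big).
\]
At the maximum each interior vertex is a weighted mean of its neighbours. Under
a mild combinatorial condition, Tutte's spring theorem then says that $g$ is
\emph{injective} (Lemma~\ref{short}). If the triangles of the triangulation are
right-angled, Pythagoras' theorem gives $|Dg|\le|Dv|$ \emph{pointwise}, up to
an error as small as we please.

To use this we cut $f(\Omega)$ into small triangles and trace their preimages
along the edges of a much finer grid in $\Omega$. For $v$ we take essentially
the interpolant of local averages of $f$. We obtain a homeomorphism $g$ which
is uniformly close to $f$ and for which $(|Dg|-|Df|)_+$ is small in $X$
(Proposition~\ref{construction}). Strict convexity of the Euclidean norm then
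forces $Dg$ to be close to $Df$ (Lemma~\ref{rigid}), and it remains to smooth
$g$ (Lemma~\ref{smooth}).

The rank of $Df$ plays no role in this argument, so there is no classification
of squares. Nor do we need good grid lines, transition layers between grids, or
maximal functions. Everything beyond textbook analysis and plane topology is
proved below, including Tutte's theorem and the smoothing.

Several ideas are borrowed. Replacing a map on the preimages of convex cells is
the strategy of \cite{IKO,IKO2}, where injectivity comes from theorems of
Rad\'o--Kneser--Choquet type. Their discrete counterpart, Lemma~\ref{tutte}, is
due to Tutte \cite{T} and Floater \cite{F}. Grids in both the domain and the
target occur in \cite{DPP}. Petrunin and Stadler \cite{PS} use, for another
purpose, the fact that in a graph whose edges cannot be shortened each free
vertex lies in the convex hull of its neighbours. The product above is the
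logarithmic barrier of convex optimisation. Lemma~\ref{rigid} is an instance of
a principle of Visintin \cite{V}. The contribution of this paper is to combine
these into a pointwise bound for the derivative of an injective approximation.

\section{Preliminaries}

We write $|E|$ for Lebesgue measure, $\co$ for the convex hull and $C$ for
absolute constants. Matrices carry the Euclidean (Hilbert--Schmidt) norm and
scalar product; the choice of matrix norm does not affect Theorem~\ref{main}.
A \emph{triangulation} $\cS$ is a locally finite simplicial complex of closed
rectilinear triangles. A map is \emph{$\cS$-affine} if it is affine on each of
them, and \emph{piecewise affine} if this holds for some $\cS$. A path of edges
is \emph{chordless} if it is simple and no edge of $\cS$ joins two
non-consecutive vertices of the path.

A \emph{gauge} on $\Omega$ is a positive $\frac1{100}$-Lipschitz function
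$\sigma$ with $100\,\sigma\le\min\{1,\dist(\cdot,\partial\Omega)\}$. Given a
gauge, $B_x$ is the closed disc with centre $x$ and radius $\sigma(x)$, and
$tB_x$ is the concentric closed disc of radius $t\sigma(x)$.

For any locally finite family of compact sets $K_k\subset\Omega$ and any
$t_k>0$, there is a gauge with $\sigma\le t_k$ on $K_k$ for all $k$. Indeed,
take the minimum of any gauge and $\inf_k\,(t_k+\dist(\cdot,K_k)/100)$. So a
locally finite family of smallness requirements is met by all
\emph{sufficiently small} gauges, that is, by all gauges below a fixed one.

\subsection{Rearrangement invariant spaces}

We use the axioms of \cite{BS}, as does \cite{CGSS}. Thus $\|u\|_X$ depends
only on the distribution of $|u|$ and is monotone in $|u|$. Moreover,
$0\le u_n\nearrow u$ implies $\|u_n\|_X\nearrow\|u\|_X$ (the Fatou property),
and $L^\infty\hookrightarrow X\hookrightarrow L^1$ on sets of finite measure.
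By Calder\'on's theorem \cite[Chapter~3, Theorem~2.2]{BS}, a linear operator of
norm at most $C$ on $L^1(\Omega)$ and on $L^\infty(\Omega)$ has norm at most
$C$ on $X$.

The first lemma is known \cite[Proposition~3.1]{CCPS}. We prove it so as to
cover both normalisations.

\begin{lemma}\label{ac}
The Lebesgue point property implies local absolute continuity of the norm.
\end{lemma}

\begin{proof}
Suppose that $u\in X$, that the sets $E_n$ decrease with $|E_n|\to0$, and that
$\|u\chi_{E_n}\|_X>c>0$ for all $n$. Choose successively disjoint, compact,
nowhere dense sets $A_0,A_1,\ldots$ of positive measure, one in each member of
a countable base of $\Omega$. The Fatou property provides disjoint sets
$F_j=E_{n_j}\setminus E_{m_j}$, $j\ge1$, with $|F_j|\le|A_j|$ and
$\|u\chi_{F_j}\|_X>c$. Let $w$ be a rearrangement of $|u|\chi_{F_j}$ on $A_j$
for each $j\ge1$, and zero elsewhere. Then $w\in X$ and $w=0$ on $A_0$, but
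$\|w\chi_B\|_X>c$ for every disc $B\subset\Omega$. So \eqref{LPP} fails for $w$
on $A_0$.
\end{proof}

From now on $X$ has locally absolutely continuous norm. Then \emph{dominated
convergence} holds on every compact $K\subset\Omega$: if $u_j\to0$ a.e.\ on $K$
and $|u_j|\le w\in X$ there, then $\|u_j\chi_K\|_X\to0$. Indeed, for $\eta>0$
we have $\|u_j\chi_K\|_X\le\eta\|\chi_K\|_X+\|w\chi_{E_j}\|_X$, where the sets
$E_j=K\cap\{\sup_{i\ge j}|u_i|>\eta\}$ decrease to a null set.

For a gauge $\sigma$ and a matrix-valued function $u$ put
\[
\omega_\sigma u(x)=\fint_{4B_x}|u(y)-u(x)|\,dy .
\]

\begin{lemma}\label{average}
If $|u|\in X$ and $K\subset\Omega$ is compact, then
$\|\chi_K\,\omega_\sigma u\|_X\to0$ as $\max_K\sigma\to0$.
\end{lemma}

\begin{proof}
If $y\in4B_x$, then $|\sigma(y)-\sigma(x)|\le\sigma(x)/25$ and $x\in5B_y$. By
Fubini's theorem the operator of averaging over $4B_x$ therefore has norm at
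most $C$ on $L^1$. It has norm one on $L^\infty$, so
$\|\omega_\sigma w\|_X\le C\|w\|_X$ for all $w$.

The discs $4B_x$, $x\in K$, lie in a compact set $K'\subset\Omega$ independent
of $\sigma$. By dominated convergence we can write $u\chi_{K'}=u_1+u_2$ with
$u_1$ bounded and $\|u_2\|_X$ arbitrarily small. On $K$ we have
$\omega_\sigma u\le\omega_\sigma u_1+\omega_\sigma u_2$. Along any sequence of
gauges with $\max_K\sigma\to0$, the first term is bounded and tends to zero at
the Lebesgue points of $u_1$ in $K$. Hence
$\|\chi_K\,\omega_\sigma u_1\|_X\to0$.
\end{proof}

\begin{lemma}\label{rigid}
Let $f\in W^1X(\Omega,\er^2)$, let $K\subset\Omega$ be a closed triangle and
let $\eta>0$. There is $\delta>0$ such that every Lipschitz map
$g\colon K\to\er^2$ with
\[
\|g-f\|_{L^\infty(K)}\le\delta
\qquad\text{and}\qquad
\|(|Dg|-|Df|)_+\chi_K\|_X\le\delta
\]
satisfies $\|(Dg-Df)\chi_K\|_X<\eta$.
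\end{lemma}

\begin{proof}
Suppose that $g_j$ is a counterexample for $\delta=1/j$. Let $A_j$ be $Dg_j$
rescaled to have length $\min\{|Dg_j|,|Df|\}$. Then
$|Dg_j-A_j|=(|Dg_j|-|Df|)_+$ tends to zero on $K$ in the norm of $X$, and hence
in $L^1(K)$. Since $g_j\to f$ uniformly, $A_j\to Df$ as distributions in the
interior of $K$. As $|A_j|\le|Df|$, the convergence also holds weakly in
$L^1(K)$. The same inequality gives $|A_j-Df|^2\le2\langle Df,Df-A_j\rangle$,
whence
\[
\int_K\frac{|A_j-Df|^2}{1+|Df|}
\le2\int_K\Big\langle\frac{Df}{1+|Df|},\,Df-A_j\Big\rangle\longrightarrow0 .
\]
Along a subsequence $A_j\to Df$ a.e.\ on $K$, and so
$\|(A_j-Df)\chi_K\|_X\to0$ by dominated convergence. Then
$\|(Dg_j-Df)\chi_K\|_X\to0$ along this subsequence, a contradiction.
\end{proof}

\subsection{Untangling and smoothing piecewise affine maps}

Let $U$ be the closed region bounded by a Jordan polygon, let $\cS$ be a
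triangulation of $U$, and let $R$ be a triangle. Call an $\cS$-affine map
$U\to\er^2$ \emph{admissible} if it maps $\partial U$ homeomorphically onto
$\partial R$, and each side of $R$ is the image of a chordless path in
$\partial U$.

The next lemma is a case of the theorem of Tutte and Floater \cite{T,F}. We
include the standard planarity argument; compare also \cite{G}.

\begin{lemma}\label{tutte}
Let $g$ be admissible. Suppose that its value at each interior vertex is a
weighted mean, with positive weights, of its values at all neighbouring
vertices. Then $g$ is a homeomorphism of $U$ onto $R$.
\end{lemma}

\begin{proof}
For a non-constant affine function $L$ put $h=L\circ g$, $P=\{h>0\}$ and
$M=\{h<0\}$. On a component of $P$, the maximum of $h$ is attained at a vertex.
If that vertex is interior, the maximum is attained at all its neighbours too.
So every component of $P$ meets $\partial U$. Since $R$ is convex,
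$P\cap\partial U$ is connected or empty. Thus $P$ is connected or empty, and
likewise $M$. Taking $L\le0$ on $R$, we also see that $g(U)\subset R$.

Call a vertex with $h=0$ \emph{mixed} if it has a neighbour in $P$ and a
neighbour in $M$. An interior vertex with $h=0$ is mixed unless $h$ vanishes at
all its neighbours. If the line $\{L=0\}$ meets the interior of $R$, every
boundary vertex with $h=0$ is mixed. If it does not, no vertex is mixed.

\emph{No triangle is flattened.} Otherwise some $h$ vanishes on a triangle. Let
$Z$ be a component of the interior of $\{h=0\}$ in $\er^2$. Its boundary
contains a cycle of edges, and the vertices of this cycle that are interior to
$U$ are mixed. If $\{L=0\}$ misses the interior of $R$, the cycle therefore
consists of boundary vertices mapped into one side of $R$. This contradicts
chordlessness. If the line meets the interior of $R$, all vertices of the cycle
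are mixed. Three of them are then accessible by segments from each of the
disjoint, polygonally connected sets $Z$, $P$, $M$. This yields a planar
drawing of $K_{3,3}$, which is impossible.

\emph{No edge is a fold.} Otherwise there are adjacent triangles $abc$, $abd$
and an $L$ with $h(a)=h(b)=0$ and $h(c),h(d)>0$. By the previous paragraph,
every interior vertex with $h=0$ is mixed. The line $\{L=0\}$ must meet the
interior of $R$, since otherwise $[a,b]$ would be a chord of one of the three
boundary paths. So $a$ and $b$ are both mixed, and a path through $M$ completes
$[a,b]$ to a Jordan polygon in $\{h\le0\}$. This polygon separates the
interiors of $abc$ and $abd$, although both lie in the connected set $P$.

Hence $\det Dg$ has a constant non-zero sign, and so $g$ is an open map on the
interior of $U$. The winding number of $g|_{\partial U}$ shows that each point
of $R$ outside the images of the edges has exactly one preimage. Therefore
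$g(U)=R$ and, by openness, $g$ maps the interior of $U$ injectively into the
interior of $R$.
\end{proof}

The following consequence takes the place of both extension theorems.

\begin{lemma}\label{short}
Let $v$ be admissible and let $\ell_{ab}>|v(a)-v(b)|$ for each edge $[a,b]$ of
$\cS$. Then there is an $\cS$-affine homeomorphism $g$ of $U$ onto $R$ such
that $g=v$ on $\partial U$ and $|g(a)-g(b)|<\ell_{ab}$ for each edge.
\end{lemma}

\begin{proof}
The $\cS$-affine maps $g$ with $g=v$ on $\partial U$ and
$|g(a)-g(b)|\le\ell_{ab}$ for all edges form a compact set. Let $g$ maximise
$\prod_{[a,b]}(\ell_{ab}^2-|g(a)-g(b)|^2)$ on this set. The product is positive
at $v$, so all its factors are positive at $g$. Differentiating its logarithm
with respect to the value at an interior vertex $a$ gives
\[
\sum_{b\text{ adjacent to }a}\frac{g(b)-g(a)}{\ell_{ab}^2-|g(a)-g(b)|^2}=0 .
\]
Thus Lemma~\ref{tutte} applies.
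\end{proof}

Smoothing of piecewise affine homeomorphisms is well understood. See \cite{Mu},
and \cite{MP,CGSS,CDV} for versions with norm estimates. We give a direct proof
of what we need, interpolating in polar coordinates at the vertices as in
\cite{MP}.

\begin{lemma}\label{smooth}
Let $g$ be a piecewise affine homeomorphism of $\Omega$ onto $\Delta$ and let
$\eps>0$. There is a $C^\infty$-diffeomorphism $\tilde g$ of $\Omega$ onto
$\Delta$ with $\|Dg-D\tilde g\|_X<\eps$ and $\|g-\tilde g\|_{L^\infty}<\eps$.
\end{lemma}

\begin{proof}
We may assume that $\det Dg>0$. Fix a function $0\le d\le1$ which equals
$|x-a|$ near each vertex $a$ and is smooth and positive off the vertices. Let
$\tau>0$ be smooth and constant near each vertex. By a partition of unity,
$\tau+|\nabla\tau|$ can be made smaller than any given gauge. With $s=\tau d$
and a standard mollifier $\phi$, put
\[
g_1(x)=\int_{B(0,1)} g(x+s(x)z)\,\phi(z)\,dz .
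\]
Off the vertices $g_1$ is smooth, and
\[
Dg_1(x)=\int_{B(0,1)} Dg(x+s(x)z)\,\big(I+z\otimes\nabla s(x)\big)\,\phi(z)\,dz .
\]

Let $K\subset\Omega$ be compact. If $\tau$ is small on $K$, each disc
$B(x,s(x))$, $x\in K$, lies in the union of two adjacent triangles. The two
values of $Dg$ there differ by a matrix of rank at most one, so the determinant
is affine on the segment joining them. Up to an error $O(|\nabla s|)$, the
matrix $Dg_1(x)$ lies on this segment. Hence $\det Dg_1>0$ on $K$ off the
vertices, once $\tau+|\nabla\tau|$ is small on $K$. As
$\max_K(\tau+|\nabla\tau|)\to0$, we have $g_1\to g$ uniformly on $K$, and
$Dg_1\to Dg$ boundedly a.e.\ on $K$, hence in the norm of $X$.

Near a vertex $a$ we have $g_1(a+x)=g(a)+H(x)$, where $H$ is positively
homogeneous of degree one. For small $\tau(a)$ the map $H$ winds once around
the origin, because $g(a+\cdot)-g(a)$ does. So
$H(e^{t+i\theta})=e^{t+\alpha(\theta)+i\beta(\theta)}$, where $\alpha$ and
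$\beta(\theta)-\theta$ are smooth and $2\pi$-periodic, and
$\beta'=e^{-2\alpha}\det DH>0$. Take a smooth $\zeta\colon\er\to[0,1]$ equal to
$0$ near $-\infty$ and to $1$ near $+\infty$, and put
\[
\tilde H(e^{t+i\theta})
=\exp\big(t+i\theta+\zeta(t)[\alpha(\theta)+i(\beta(\theta)-\theta)]\big).
\]
The Jacobian of the exponent with respect to $(t,\theta)$ is
$1-\zeta+\zeta\beta'+O(|\zeta'|)$, which is positive if $\zeta$ varies slowly
enough. The map $\tilde H$ is the identity near $0$ and equals $H$ near
infinity. Replace $H(x)$ by $\lambda\tilde H(x/\lambda)$ with a small
$\lambda=\lambda_a>0$. This changes $g_1$ only on a disc of radius
$O(\lambda)$, with a bound on the derivative independent of $\lambda$. As
$\lambda\to0$, the change tends to zero uniformly and its derivative tends to
zero in $X$.

Choose $\tau$ so that the errors on a locally finite compact cover of $\Omega$
have a small sum, and then choose the $\lambda_a$ in the same way. We obtain a
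smooth $\tilde g$ with positive Jacobian which satisfies both estimates and
also $|\tilde g-g|\le\frac12\min\{1,\dist(g,\partial\Delta)\}$. By the last
bound, the linear homotopy from $g$ to $\tilde g$ is a proper map
$[0,1]\times\Omega\to\Delta$. So $\tilde g\colon\Omega\to\Delta$ has degree
one, and each point of $\Delta$ has exactly one preimage.
\end{proof}

\subsection{Grids and approximation on grids}

We use a triangulation of Whitney type.

\begin{lemma}\label{grid}
For each gauge $\sigma$ there is a triangulation $\cS_\sigma$ of $\Omega$ by
right isosceles triangles, obtained by subdividing dyadic squares, with the
following property. If $x\in T\in\cS_\sigma$, then $\diam T\le\sigma(x)$ and
the legs of $T$ have length at least $\sigma(x)/9$.
\end{lemma}

\begin{proof}
The maximal closed dyadic squares $Q\subset\Omega$ with
$\diam Q\le\min_Q\sigma$ tile $\Omega$. The parent of such a square lies in
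$\Omega$, and so contains a point where $\sigma<2\diam Q$. Hence
$\sigma(x)/3<\diam Q\le\sigma(x)$ for $x\in Q$. The tiling is therefore locally
finite, and the side lengths of touching squares differ by a factor of at most
$2$. Join the centre of each $Q$ to all corners of squares of the tiling that
lie on $\partial Q$. These points are corners of $Q$ or midpoints of its sides,
and the claim follows.
\end{proof}

For a triangle $R$ of a triangulation, let $R^*$ denote the union of all
triangles meeting $R$.

\begin{prop}\label{construction}
Let $f\in W^{1,1}_{\rm loc}(\Omega,\er^2)$ be a homeomorphism onto $\Delta$.
Let $\cR$ be a triangulation of $\Delta$, let $G$ be the union of its edges,
and let $N\subset\Omega$ be an open set containing $f^{-1}(G)$. For every
sufficiently small gauge $\sigma$ there is a piecewise affine homeomorphism $g$
of $\Omega$ onto $\Delta$ such that
\begin{enumerate}[\upshape(i)]
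\item for each $x\in\Omega$ there is $R\in\cR$ with $g(x)\in R$ and
$f(x)\in R^*$;
\item $|Dg|\le|Df|+C\chi_N|Df|+C\,\omega_\sigma(Df)+\sigma$ almost everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout, $R$, $e$ and $p,q$ denote triangles, edges and vertices of $\cR$.

\step{1}{The grid}
Fix convex open neighbourhoods $V_e$ of the edges which contain no barycentre
of a triangle of $\cR$. Take them so thin that
$\co\bigcup_{e\subset R}V_e\subset R^*$ for each $R$. Fix disjoint closed discs
$\overline B(p,2\rho_p)\subset f(N)$, each of which meets only the edges $e$
ending at $p$ and lies in $V_e$ for those edges. Define
$\Pi\colon\er^2\to\er^2$ to be the identity outside these discs, and
\[
\Pi(p+t\nu)=p+2(t-\rho_p)_+\,\nu\qquad(|\nu|=1,\ 0\le t\le2\rho_p).
\]
This map is $2$-Lipschitz, collapses $B(p,\rho_p)$ to $p$, and maps each edge
onto itself in a weakly monotone way. Put $F=\Pi\circ f$.

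For each $p$ fix a closed axis-parallel square $Q_p\subset f^{-1}(B(p,\rho_p))$
with dyadic rational corners and with $f^{-1}(p)$ in its interior. By
compactness and local finiteness, every sufficiently small gauge has the
following properties.
\begin{enumerate}[(a)]
\item Each $Q_p$ is a union of triangles of $\cS_\sigma$, and $F=p$ on $B_x$
for $x\in Q_p$.
\item If $x$ is interior to no $Q_p$, then $B_x$ meets at most one of the arcs
$f^{-1}(e)$.
\item If $B_x$ meets $f^{-1}(e)$, then $f(B_x)\subset V_e$.
\item If $x\notin N$, then $3B_x$ misses $f^{-1}(G)$, and $F=f$ on $3B_x$.
\end{enumerate}
Fix such a gauge. Let $\cS$ be obtained from $\cS_\sigma$ by retriangulating
each $Q_p$ as the cone from its centre $c_p$ over the edges in $\partial Q_p$.

\step{2}{Tracing the edges}
Let $e=[p,q]$. An \emph{$e$-path} is a path $c_p=a_0,a_1,\dots,a_m=c_q$ along
edges of $\cS$, in which none of $a_1,\dots,a_{m-1}$ is one of the centres
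$c_{p'}$, together with labels
\[
y_i\in e\cap f(B_{a_i})\qquad(0<i<m)
\]
that are weakly ordered from $p$ to $q$.

Such a path exists by simplicial approximation. Take the subarc of $f^{-1}(e)$
from its last point in $Q_p$ to its next point in $Q_q$. It misses the
interiors of all the squares $Q_{p'}$, which are the open stars of their
centres. Cut it into consecutive closed pieces, the $i$-th of which lies in the
open star of a vertex $a_i$. Then $a_i$ is not one of these centres, and the
piece lies in $B_{a_i}$ by Lemma~\ref{grid}. Consecutive vertices are equal or
adjacent, the first lies on $\partial Q_p$, and the last on $\partial Q_q$. Let
$y_i$ be the image under $f$ of the initial point of the $i$-th piece. Discard
consecutive repetitions of a vertex, and add $c_p$ and $c_q$ at the ends.

Let $\Gamma_e$ be an $e$-path with the fewest vertices. It is chordless, since
a repetition or a chord would allow us to delete vertices together with their
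labels. By (b), different paths $\Gamma_e$ meet only at common endpoints. The
first and last edges of $\Gamma_e$ lie in $Q_p$ and $Q_q$, and every other edge
lies in some $B_{a_i}$, $0<i<m$. So (c) and the choice of the squares give
\begin{equation}\label{near}
f(\Gamma_e)\subset V_e .
\end{equation}

\step{3}{The paths cut $\Omega$ into cells}
Orient each $\partial R$ counterclockwise. The three paths belonging to its
sides form an oriented Jordan polygon $\Gamma_R$. By \eqref{near} and the
convexity of $V_e$, the Jordan curve $f(\Gamma_R)$ is homotopic to $\partial R$
within $\bigcup_{e\subset R}V_e$. Its winding number is therefore $1$ about the
barycentre of $R$, and $0$ about all other barycentres. The closed region $W_R$
that it bounds lies in $\co f(\Gamma_R)\subset R^*\subset\Delta$. Hence the
family $\{W_R\}$ is locally finite in $\Delta$, and $U_R=f^{-1}(W_R)$ is the
closed region bounded by $\Gamma_R$.

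The number of regions $W_R$ containing a point of
$\Delta\setminus\bigcup_ef(\Gamma_e)$ is the sum of the winding numbers of all
the curves $f(\Gamma_R)$ about that point. Each arc $f(\Gamma_e)$ occurs twice
in this locally finite sum, with opposite orientations. So the sum extends to a
locally constant function on the connected set $\Delta$. It equals $1$ at the
barycentres, and hence everywhere. Thus the polygons $U_R$ cover $\Omega$ and
have disjoint interiors. In particular, their interiors miss all the paths.

\step{4}{A non-injective approximation}
Define an $\cS$-affine map $v$ by its values at the vertices:
\[
v(a)=\begin{cases}
p&\text{if }a=c_p,\\
\Pi(y_i)&\text{if $a$ lies on some $\Gamma_e$ and has label $y_i$},\\
\fint_{B_a}F&\text{otherwise.}
\end{cases}
\]
Then $v$ maps each $\Gamma_e$ onto $e$ in a weakly monotone way. Also
$v(a)\in\co F(B_a)$ for every vertex $a$, so $v$ is constant on each $Q_p$ by
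(a). We claim that
\begin{equation}\label{Dv}
|Dv|\le|Df|+C\chi_N|Df|+C\,\omega_\sigma(Df)\qquad\text{a.e.}
\end{equation}

Let $x$ be interior to a triangle $T$ that lies in no $Q_p$, and put
$r=\sigma(x)$. The legs of $T$ have length at least $r/9$, and
$B_a\subset3B_x$ for each vertex $a$ of $T$. Hence
$|Dv(x)|\le Cr^{-1}\diam f(3B_x)$. Since $f$ is a homeomorphism, for a.e.\
$t\in(3r,4r)$ we have
\[
\diam f(3B_x)\le\diam f(\partial B(x,t))
\le\int_{\partial B(x,t)}|Df|\,d\mathcal H^1 .
\]
Averaging over $t$ gives
\[
|Dv(x)|\le C\fint_{4B_x}|Df|\le C|Df(x)|+C\,\omega_\sigma(Df)(x),
\]
which proves \eqref{Dv} for $x\in N$.

If $x\notin N$, put $A=Df(x)$. By (d), no vertex $a$ of $T$ lies on a path, and
\[
v(a)-Aa=\fint_{B_a}(f(y)-Ay)\,dy .
\]
By the Poincar\'e inequality on $4B_x$, these three averages differ by at most
$Cr\fint_{4B_x}|Df-A|$. So $|Dv(x)-A|\le C\,\omega_\sigma(Df)(x)$, and
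\eqref{Dv} follows.

\step{5}{Untangling}
For the edges of $\cS$ choose $\ell_{ab}>|v(a)-v(b)|$ so close to
$|v(a)-v(b)|$ that every $\cS$-affine map $g$ with $|g(a)-g(b)|<\ell_{ab}$ on
all edges satisfies
\begin{equation}\label{Dg}
|Dg|\le|Dv|+\sigma\qquad\text{a.e.}
\end{equation}
This is possible on the triangles in $Q_p$, because $v$ is constant there.
Every other triangle $abc$ has a right angle, say at $a$, and on it
\[
|Dg|^2=\frac{|g(b)-g(a)|^2}{|b-a|^2}+\frac{|g(c)-g(a)|^2}{|c-a|^2},
\]
with the same formula for $v$. Each edge lies in only two triangles, so all
these requirements can be met together.

Move the values of $v$ at the inner vertices of each $\Gamma_e$ slightly along
$e$, so that the values along $\Gamma_e$ become strictly monotone and the
strict bounds by $\ell_{ab}$ persist. The new map takes each $\Gamma_e$
homeomorphically onto $e$, so it is admissible on each $U_R$. Apply
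Lemma~\ref{short} to it on each $U_R$. By Step~3, the resulting homeomorphisms
$U_R\to R$ fit together into an $\cS$-affine homeomorphism $g$ of $\Omega$ onto
$\Delta$. Property (i) holds because $f(U_R)\subset R^*$, and (ii) follows from
\eqref{Dv} and \eqref{Dg}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{ac}, the norm of $X$ is locally absolutely continuous under
either hypothesis. Let $K_1,K_2,\dots$ be the triangles of any triangulation of
$\Omega$. Let $\delta_k\le\eps/2$ be given by Lemma~\ref{rigid} for $K=K_k$ and
$\eta=2^{-k-1}\eps$. Below, $C$ is the constant in
Proposition~\ref{construction}.

\step{1}{The triangulation of the image}
Take a gauge $\sigma'$ on $\Delta=f(\Omega)$ with $3\sigma'\le\delta_k$ on
$f(K_k)$ for all $k$. Let $\cR$ be the triangulation of $\Delta$ given by
Lemma~\ref{grid} for $\sigma'$, with the dyadic lattice translated by a vector
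$z$. Its edges lie on the translates by $z$ of a fixed countable family of
lines. Parallel lines have disjoint preimages under $f$, so in each direction
only countably many of them have a preimage of positive measure. Hence
$|f^{-1}(G)|=0$ for almost every $z$, where $G$ is the union of the edges. Fix
such a $z$.

\step{2}{The piecewise affine approximation}
The set $E=f^{-1}(G)$ is null and relatively closed in $\Omega$. For any
numbers $r_k>0$, the set
\[
N=\Omega\setminus\bigcup_k\{x\in K_k:\ \dist(x,E)\ge r_k\}
\]
is open and contains $E$. By local absolute continuity we can choose the $r_k$
so that
\[
C\,\|Df\,\chi_{N\cap K_k}\|_X\le\delta_k/2\qquad\text{for all }k .
\]
By Lemma~\ref{average}, every sufficiently small gauge $\sigma$ on $\Omega$
satisfies
\[
\|(C\,\omega_\sigma(Df)+\sigma)\chi_{K_k}\|_X\le\delta_k/2
\qquad\text{for all }k .
\]
Take such a gauge to which Proposition~\ref{construction} applies, and let $g$
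be the resulting homeomorphism.

\step{3}{The estimates}
Let $x\in K_k$. By (i), the points $f(x)$ and $g(x)$ lie in intersecting
triangles of $\cR$, so $|g(x)-f(x)|\le3\sigma'(f(x))\le\delta_k$. By (ii) and
Step~2, $\|(|Dg|-|Df|)_+\chi_{K_k}\|_X\le\delta_k$. Thus Lemma~\ref{rigid}
applies on every $K_k$. Summing, with the help of the Fatou property, we get
\[
\|Dg-Df\|_X\le\sum_{k\ge1}\|(Dg-Df)\chi_{K_k}\|_X<\frac\eps2,
\qquad
\|g-f\|_{L^\infty(\Omega)}\le\frac\eps2 .
\]

\step{4}{Smoothing}
Lemma~\ref{smooth}, applied to $g$ with $\eps/2$ in place of $\eps$, gives the
required diffeomorphism $\tilde f$ of $\Omega$ onto $f(\Omega)$.
\qed

\end{document}
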